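# Optimal quantum speed limits from finitely many energy moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mandelstam-Tamm (MT) and generalized Margolus-Levitin (GML) bounds each restrict quantum evolution through one energy moment, and they are usually combined by taking the largest. Here we determine the best quantum speed limit that follows from the first $k$ moments used together. On a time window that grows with $k$, it is the minimal overlap over two one-parameter families of states with at most $\lfloor k/2\rfloor+2$ levels. This holds at every order for bounded spectra, and from the fifth order on for spectra with no maximum energy. For the mean and variance without a maximum energy, we find the optimal bound in closed form for all overlaps. For every state with at least four occupied energies and a finite fifth moment, the fifth-order bound is strictly stronger at short times than the MT, GML, dual GML and Chau-Zeng bounds optimized over all their parameters. The new bounds converge to the exact overlap for all bounded spectra and for coherent states, and they can certify revivals.

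---

Quantum speed limits (QSLs) turn partial knowledge of an energy distribution into a constraint on the overlap between the initial and evolved states. The MT bound uses the variance [1]. The Margolus-Levitin (ML) bound uses the mean energy above the ground state [2–4], and its dual uses the mean distance to the maximum energy [5]. Orthogonality times are also bounded by moments of any order $p>0$ [6]. Wu *et al.* extended these GML bounds to arbitrary overlaps and showed that their envelope is tight for two-level systems until the overlap starts to revive [7]. Chau and Zeng (CZ) obtained a complementary family by also optimizing the reference energy [8]. Recent work has characterized the states that saturate or nearly saturate individual bounds [9]. However, all these bounds use one order at a time, and their saturating pure states have at most three levels. This leaves open how fast a state can evolve when several moments are prescribed simultaneously.

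Here we answer this question for the first $k$ integer moments. Our framework is the Markov-Krein theory of canonical representations [10]. Integer moments have been used before to bound survival probabilities by truncated series [11], correlation functions by Gaussian quadrature [12], and eigenstate overlaps by convex programs [13]. What we add is an identification of the fastest states. For bounded spectra, this follows by combining that framework with a theorem from spline theory [14]. For unbounded spectra that theorem does not suffice, and we prove a new zero-counting lemma. All proofs are in the Supplementary Information (SI).

**The Optimal Bounds of QSLs**

We set $\hbar=1$ and consider a time-independent Hamiltonian with spectrum in $I=[0,W]$. If there is no maximum energy, $W=\infty$ and $I=[0,\infty)$. A state with energy distribution $\mu$ has
$$A(t)=\langle\psi(0)|\psi(t)\rangle=\int e^{-ixt}d\mu(x),\qquad m_j=\langle H^j\rangle .$$
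We write $\bar E=m_1$ and $\Delta E^2=m_2-m_1^2$. The MT bound is $|A|\ge\cos\Delta Et$. The GML bound is $|A|\ge O_p(t/\tau_p)$, where $\tau_p=\pi/(2\langle H^p\rangle)^{1/p}$ and the decreasing function $O_p$ is a minimum over two-level states [7]. Its dual follows from $H\to W-H$.

The strongest bound that can be inferred from $m_1,\dots,m_k$ and $W$ is
$$|A(t)|\ge B_k(t)\equiv\inf_\lambda|A_\lambda(t)|, \tag{1}$$
where $\lambda$ runs over all distributions on $I$ with these moments. By purification, $B_k$ also bounds the Uhlmann overlap of mixed states. We denote its first zero by $t_k^\perp$. The task is to evaluate this infinite-dimensional infimum.

If a nonzero polynomial of degree at most $k$ is nonnegative on $I$ and has zero mean, the moments determine $\mu$ and $B_k=|A|$. We exclude this trivial case. For $W=\infty$, a vanishing population at very high energy can carry part of $m_k$ without affecting anything else. We therefore also admit distributions whose $k$th moment is below $m_k$, and say that they occupy the edge at infinity. This does not change $B_k$ (SI, Sec. I).

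The *index* of a distribution counts 2 for each occupied interior energy and 1 for each occupied edge of $I$. An admissible distribution is *canonical* if its index is at most $k+2$ [10]. Canonical states have at most $\lfloor k/2\rfloor+2$ levels. They form two one-parameter families, each obtained by varying one entry of a tridiagonal matrix built from the moments (SI, Sec. I).

Two scales set the time window. The first is $\ell_k=2j_{\lfloor k/2\rfloor+1/2}$, where $j_s$ is the first positive zero of the Bessel function $J_s$. Thus $\ell_1=2\pi$, $\ell_2=\ell_3\approx8.99$, $\ell_4=\ell_5\approx11.53$, and $\ell_k>k$. The second is $\Lambda_k$, the smallest maximum energy compatible with the moments. It is the top node of their Gauss rule for odd $k$, and of their Gauss-Radau rule with a node at 0 for even $k$.

Our main result is the following. *Suppose that one of these conditions holds:*

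*(a) $W<\infty$ and $Wt<\ell_k$;*

*(b) $W=\infty$, $k\ge5$ and $\Lambda_kt\le1$;*

*(c) $W=\infty$, $k\ge k_0(\kappa)$ and $\Lambda_kt\le\kappa k$, where $\kappa\in(0,1)$ is arbitrary and $k_0$ depends only on $\kappa$.*

*Then the set of admissible amplitudes $A_\lambda(t)$ is the convex hull of the canonical amplitudes, and*
$$B_k(t)=\min_{\lambda\ \mathrm{canonical}}|A_\lambda(t)|\qquad\text{for } t\le t_k^\perp . \tag{2}$$

Within the window, $t_k^\perp$ is the first time at which a canonical state becomes orthogonal to its initial state. The maximum over the same families is the optimal upper bound on the overlap. Like $O_p$, Eq. (2) requires only one-parameter minimization, but it uses $k$ moments and cannot be improved without further information.

**Two-level System**

For $k=2$ and $W=\infty$ the fastest states have two levels, and no time window is needed. If $\Delta E\le\bar E$, the equal superposition of the energies $\bar E\pm\Delta E$ saturates the MT bound, so $B_2=\cos\Delta Et$ up to orthogonality.

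In the ML regime, $\Delta E>\bar E$, we obtain
$$B_2(t)=\begin{cases}\left[1-\dfrac{4\bar E^2\Delta E^2}{m_2^2}\sin^2\dfrac{m_2t}{2\bar E}\right]^{1/2},&0\le t\le t_1,\\[3mm] O_1(2\bar Et/\pi),&t_1\le t\le\pi/(2\bar E).\end{cases} \tag{3}$$
Here $t_1=\bar Ey_1/m_2$, and $y_1\in(0,\pi)$ solves
$$y_1\cot(y_1/2)=1-\bar E^2/\Delta E^2 . \tag{4}$$
The first line is the overlap of the state with levels $0$ and $m_2/\bar E$ that has the prescribed mean and variance. Until $t_1$, no state with the same two moments evolves faster.

For $0<t<t_1$, Eq. (3) is strictly stronger than both the MT and ML bounds. Their maximum is known to be tight for suitably chosen ratios $\Delta E/\bar E$ [4,15], but at any fixed ratio above 1 it can therefore be improved. Equation (3) also dominates every GML bound with $p\ge2$ at all times, and every one with $p\le1$ until $t_1$ (SI, Sec. IV). For finite $W$ it remains a valid bound, and its first line remains optimal. The dual ML regime follows from $H\to W-H$.

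**Multi-level System**

We now compare with the earlier bounds at their full strength. Let $U(t)$ be the supremum of the MT, GML, dual GML and CZ bounds over all orders, phases and reference energies. We assume $m_5<\infty$.

For every state with at least three occupied energies, the MT bound exceeds all GML and dual GML bounds on an initial time interval (SI, Sec. V). The residual crossover seen in examples in Ref. [7] is thus always present in the ML regime. Since Eq. (3) exceeds the MT bound there, two moments already beat the entire unified bound of Ref. [7] at short times.

For every state with at least four occupied energies, there are $C,t_0>0$ such that
$$U(t)\le|A(t)|-Ct^4,\qquad B_5(t)\ge|A(t)|-\frac{m_5t^5}{60}\qquad(0<t<t_0). \tag{5}$$
Hence $B_5>U$ for all sufficiently small $t>0$, whatever the regime.

The gain is not confined to short times. For $k=2$ and finite $W$, the canonical states are the two-level states with the given mean and variance, and the states with levels $0,x,W$ and populations
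$$P_x=\frac{Wm_1-m_2}{x(W-x)},\qquad P_W=\frac{m_2-xm_1}{W(W-x)},\qquad P_0=1-P_x-P_W . \tag{6}$$
Consider the state $(\sqrt7|0\rangle+|1\rangle+|2\rangle)/3$ prepared in Ref. [7], with level spacing $\nu$ and $W=2\nu$. Its overlap is $2/3$ at $\nu t=2\pi/3$. The earlier bounds never increase with time, so $U\le2/3$ at $\nu t=\pi$. In contrast, Eq. (2) gives (SI, Sec. VI)
$$B_2(\pi/\nu)=7/9=|A(\pi/\nu)| .$$
The mean, variance and maximum energy alone force a revival, and the bound is saturated.

For any bounded spectrum, the hierarchy converges at every time (SI, Sec. V):
$$0\le|A(t)|-B_{2n}(t)\le\frac{8(Wt/4)^{2n}}{(2n)!}. \tag{7}$$
Condition (a) holds once $2n\ge Wt$. Up to the first orthogonality time, Eq. (2) therefore overtakes, at a finite order, any bound that is not saturated.

**Infinite-level System**

For a coherent state $|\alpha\rangle$ under $H=\nu a^\dagger a$, the ML regime is $|\alpha|<1$. Equation (3) becomes
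$$|A(t)|^2\ge1-\frac{4|\alpha|^2}{(1+|\alpha|^2)^2}\sin^2\frac{(1+|\alpha|^2)\nu t}{2},$$
valid until $(1+|\alpha|^2)\nu t=y_1$, where $y_1\cot(y_1/2)=1-|\alpha|^2$. Squeezed vacuum states are always in the ML regime [7], so Eq. (3) improves on the MT and ML bounds for all of them.

At higher orders, every coherent state satisfies
$$0\le|A(t)|-B_{2n}(t)\le\frac{2\,n!\,(|\alpha|\nu t)^{2n}}{(2n)!},\qquad\limsup_{k\to\infty}\frac{\Lambda_k}{k}\le\frac\nu2 . \tag{8}$$
By condition (c), Eq. (2) applies at every $\nu t<2$ for large $k$ and converges to the exact overlap. The MT and GML bounds are not saturated by these states.

**Conclusions**

We have identified the fastest states compatible with finitely many energy moments. The resulting QSLs are optimal for their data, and at short times they strictly improve on the earlier families for all states with four or more levels and a finite fifth moment. Their inputs can be read from measured photon statistics.

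Some limitations remain. Equation (2) is proved only in the stated windows. For unbounded spectra we have not treated $k=3,4$, optimized the constant in (b), or made $k_0(\kappa)$ explicit. At a fixed order and late times, a bound using noninteger moments may exceed $B_k$, since it uses different information.

**References**

[1] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[2] N. Margolus and L. B. Levitin, Physica D **120**, 188 (1998).

[3] V. Giovannetti, S. Lloyd, and L. Maccone, Phys. Rev. A **67**, 052109 (2003).

[4] N. Hörnedal and O. Sönnerborn, arXiv:2301.10063.

[5] G. Ness, A. Alberti, and Y. Sagi, Phys. Rev. Lett. **129**, 140403 (2022).

[6] S. Luo and Z. Zhang, Lett. Math. Phys. **71**, 1 (2005); B. Zieliński and M. Zych, arXiv:quant-ph/0603076.

[7] Y. Wu *et al.*, arXiv:2403.03579.

[8] H. F. Chau and W. Zeng, arXiv:2310.08813; see also K.-Y. Lee and H. F. Chau, arXiv:1202.1899.

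[9] O. Sönnerborn, arXiv:2511.23237; I. Smolić, arXiv:2611.05462.

[10] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966); M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems* (AMS, 1977).

[11] M. Andrews, arXiv:0705.1823.

[12] O. Platz and R. G. Gordon, Phys. Rev. Lett. **30**, 264 (1973).

[13] J. Lin and A. F. Izmaylov, arXiv:2503.12224.

[14] J. M. Carnicer, E. Mainar, and J. M. Peña, Calcolo **54**, 1521 (2017); R. Ait-Haddou, M.-L. Mazure, and H. Ruhland, Calcolo **56**, 45 (2019).

[15] L. B. Levitin and T. Toffoli, Phys. Rev. Lett. **103**, 160502 (2009).

[16] G. H. Golub and J. H. Welsch, Math. Comp. **23**, 221 (1969).

[17] P. Kosiński and M. Zych, Phys. Rev. A **73**, 024303 (2006).

---

# Supplementary Information

## I. The admissible and canonical distributions

Having excluded the trivial case, we know that every nonzero polynomial of degree at most $k$ that is nonnegative on $I$ has positive mean. By the supporting hyperplane theorem, $m=(m_0,\dots,m_k)$ is then interior to the cone of moment vectors of positive measures on $I$.

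We first show that admitting the edge at infinity does not change $B_k$. Let $\lambda$ have the correct moments below order $k$ and $k$th moment $m_k-d$, with $d>0$. Fix $\eta\in(0,1)$. Since $m$ is interior, for large $X$ there is a positive measure $\mu_X$ with moments $m_j-(\eta^{-1}-1)dX^{j-k}$ for $j<k$, and $m_k$ for $j=k$. The distribution
$$(1-\eta)(\lambda+dX^{-k}\delta_X)+\eta\mu_X$$
has exactly the moments $m$. Its amplitude tends to $A_\lambda$ as $X\to\infty$ and then $\eta\to0$.

The admissible set is convex. It is weakly compact, because the bound on the $k$th moment gives tightness and uniform integrability of the lower moments. The set $\mathcal A(t)\subset\mathbb C$ of admissible amplitudes is therefore compact and convex.

We next recall the standard construction of canonical states [10,16]. An index of $k$ or less would give a nonnegative polynomial with zero mean, so only $k+1$ and $k+2$ occur.

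Let $\lambda$ have index $k+2$, with $e$ occupied edges and $n=(k+2-e)/2$ interior levels. The parity of $k$ leaves two choices: neither or both edges for even $k$, and exactly one edge for odd $k$. Let $w(x)$ be the product of the factors $x$ and $W-x$ belonging to the occupied finite edges.

The measure $w\lambda$ has $n$ atoms and shares its moments through order $2n-2$ with $w\mu$. These moments fix its $n\times n$ Jacobi matrix except for the last diagonal entry, which is the free parameter. The eigenvalues $x_i$ are the interior energies. Their populations are $\langle w(H)\rangle u_i^2/w(x_i)$, where $u_i$ is the first component of the normalized eigenvector. The finite-edge populations follow from $m_0$ and, if there are two, $m_1$. One keeps the parameter values that give an admissible distribution. The two distributions of index $k+1$, called principal representations, are the end points of these families.

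## II. Proof of the optimal bound

Let $\mathcal V_k$ be the real span of $1,x,\dots,x^k,\cos x,\sin x$, and let $f_k$ denote the coefficient of $x^k$ in $f\in\mathcal V_k$. Zeros are always counted with multiplicity. We use two facts, the second of which is proved in Sec. III.

*Critical length* [14]. A nonzero $f\in\mathcal V_k$ has at most $k+2$ zeros in any compact interval of length less than $\ell_k$.

*Counting lemma.* Let $N(f)$ be the number of real zeros of a nonzero $f\in\mathcal V_k$, plus one if $f_k=0$. Suppose that $f$ has at least $k$ zeros in an interval of length $L$. Then $N(f)\le k+2$ if $k\ge5$ and $L\le1$, or if $k\ge k_0(\kappa)$ and $L\le\kappa k$.

Fix $t>0$ and rescale the energy so that $t=1$. We show that any admissible $\lambda$ whose amplitude lies on the boundary of $\mathcal A$ is canonical.

Consider the convex cone in $\mathbb R^{k+3}$ generated by the vectors $(\int x^jd\rho)_{j\le k}$ together with $\int\cos x\,d\rho$ and $\int\sin x\,d\rho$, for positive measures $\rho$ on $I$. For $W=\infty$, also allow any $d\ge0$ to be added to the $k$th moment. The point determined by $m$ and $A_\lambda$ belongs to this cone and is not interior to it. A supporting hyperplane gives a nonzero $f\in\mathcal V_k$ with
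$$f\ge0\ \text{on }I,\qquad\int f\,d\lambda+f_kd=0 .$$
Here $d=m_k-\int x^kd\lambda$, and $f_k\ge0$ if $W=\infty$.

It follows that $f$ vanishes on the support of $\lambda$, at least doubly at interior points, and that $f_k=0$ if the edge at infinity is occupied. Under condition (a), the critical length immediately bounds the index by $k+2$.

For $W=\infty$, we claim that $f$ has at least $k$ zeros in $[0,\Lambda_k]$. Suppose it has fewer. Choose $\Lambda>\Lambda_k$ such that $f$ has no zero in $(\Lambda_k,\Lambda]$. Let $g$ be the monic polynomial with a double zero at each atom of $\lambda$ in $(0,\Lambda_k]$, and a simple zero at 0 if 0 is occupied. Then $g\ge0$ on $I$ and $\deg g\le k-1$, so
$$\langle(H-\Lambda)g(H)\rangle\ge\int(x-\Lambda)g\,d\lambda\ge0 .$$
The first inequality holds because any missing part of $m_k$ enters with a nonnegative coefficient. On the other hand, the left side can be evaluated with a distribution on $[0,\Lambda_k]$. It is then at most $(\Lambda_k-\Lambda)\langle g(H)\rangle<0$, a contradiction.

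Under (b) or (c), the counting lemma now gives $N(f)\le k+2$, so $\lambda$ is canonical. Thus $\mathcal A$ is the convex hull of the canonical amplitudes.

For $t<t_k^\perp$ the origin lies outside $\mathcal A(t)$, so the nearest point is on the boundary. At $t_k^\perp$ the origin is itself on the boundary. Indeed, $|\dot A_\lambda|\le m_1$ makes the support function of $\mathcal A(t)$ uniformly Lipschitz in $t$, so an interior origin would already belong to $\mathcal A$ at an earlier time. This proves Eq. (2).

## III. Proof of the counting lemma

### A. Reduction to a convex curve

If the lemma holds for $(k-1,L)$, it holds for $(k,L)$ by Rolle's theorem applied to $f$. It therefore suffices to treat $k=5$ with $L=1$, and large $k$ with $L=\kappa k$.

Let $z_1,\dots,z_k$ be zeros in the given interval, and let $\omega(x)=\prod_j(x-z_j)$. The quotient $f/\omega$ is the divided difference $f[z_1,\dots,z_k,x]$. The Hermite-Genocchi formula gives
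$$\frac{f(x)}{\omega(x)}=f_k+\mathrm{Re}\,[\gamma F(x)],\qquad F(x)=\int_0^1K(s)e^{ix(1-s)}ds,\qquad K(s)=s^{k-1}\,\mathbb E\,e^{isY}. \tag{S1}$$
Here $\gamma$ is a complex constant, and $Y=\sum_jw_jz_j$ with $w$ uniform on the probability simplex. If $\gamma=0$ the lemma is trivial. Otherwise $F$ traces a closed curve with $F(\pm\infty)=0$, and $N(f)-k$ counts its intersections with a line.

It is enough to show that
$$F'\ne0,\qquad\mathrm{Im}(F''/F')>0\ \text{on }\mathbb R,\qquad\arg F'\ \text{increases by }2\pi\text{ in total}. \tag{S2}$$
Then $\mathrm{Re}(\gamma F)$ has exactly one local maximum and one local minimum on the circle $\mathbb R\cup\{\infty\}$, and its finite critical points are nondegenerate. It takes each value at most twice, counting multiplicity at finite points and counting $\infty$ once.

### B. The case $k=5$

Translate so that $\sum z_j=0$. Then $|z_j|\le4/5$, $\mathbb EY=0$ and $\mathbb EY^2=\sum z_j^2/30\le1/24$. Hence
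$$K(s)=s^4+\sum_{j\ge2}c_js^{j+4},\qquad|c_j|\le\frac{(4/5)^{j-2}}{24\,j!}.$$

*The region $|x|\ge10$.* Define $(Rg)(s)=\int_0^se^{ix(s-s')}g(s')ds'$ and $T=-ixR$. If $g(0)=0$, then $Tg=g-Rg'$ and $(Rg)'=Rg'$. All expressions below are evaluated at $s=1$. From $F'=iR^2K$, $F''=-2R^3K$ and $R^3K'=R^2K+ixR^3K$, we obtain
$$F'=-\frac{i}{x^2}T^2K,\qquad\mathrm{Im}\frac{F''}{F'}=\frac2{x^2}\,\mathrm{Re}\frac{T^3K'}{T^2K}. \tag{S3}$$

With $u=1/x$, direct integration gives
$$T^2s^4=a+24iu^3(1+5iu)e^{ix},\qquad T^3s^3=b+3iu(1+8iu-20u^2)e^{ix},$$
$$a=1-8iu-36u^2+96iu^3+120u^4,\qquad b=1-9iu-36u^2+60iu^3 .$$
For $|u|\le0.1$, the two oscillating terms have moduli at most $0.027$ and $0.340$. Also $|a-b|\le0.148$, $\mathrm{Re}\,b\ge0.64$, and $|b|^2=1+9u^2+216u^4+3600u^6\ge1$.

For $n\ge j$, the expansion $T^js^n=\sum_l\binom jl(-1)^lR^l(s^n)^{(l)}$ gives $|T^js^n|\le2^j$, since each $R^l(s^n)^{(l)}$ has modulus at most 1. The higher terms of $K$ therefore change $T^2K$ by at most $4\sum|c_j|<0.111$, and $T^3K'/4$ by at most $2\sum(j+4)|c_j|<0.350$. Here we used
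$$\sum_{j\ge2}\frac{0.8^{j-2}}{j!}=\frac{e^{0.8}-1.8}{0.64}<0.665,\qquad\sum_{j\ge2}\frac{j\,0.8^{j-2}}{j!}=\frac{e^{0.8}-1}{0.8}<1.532 .$$

Altogether,
$$|T^2K-b|<0.29,\qquad|T^3K'/4-b|<0.70 .$$
Both errors are below $|b|/\sqrt2$, so both numbers lie strictly within an angle $\pi/4$ of $b$. By Eq. (S3), the first two conditions in (S2) hold. Moreover, $\mathrm{Re}\,T^2K>0$ in this region.

*The region $|x|\le10$.* The interval $[0,10]$ and all $z_j$ lie in an interval of length $10.8<\ell_5$. Three intersections of the arc $F([0,10])$ with a line would give, through Eq. (S1), a nonzero element of $\mathcal V_5$ with eight zeros there. The critical length excludes this. Hence $F'$ and the curvature do not vanish on this arc, and the curvature is positive by continuity from $x=10$.

The arc meets each tangent line only at the point of contact, so it lies to the left of all its tangent lines. Two equally oriented tangents would have to coincide, which is impossible. The tangent therefore turns by less than $2\pi$. The same holds on $[-10,0]$.

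*Total turning.* At $x=0$, the number $-iF'=\int_0^1(1-s)K(s)ds$ has positive real part. For $|x|\ge10$, the number $-iF'=-T^2K/x^2$ has negative real part. Starting in $(-\pi/2,\pi/2)$ at $x=0$, the continuous argument of $-iF'$ thus lies in $(\pi/2,3\pi/2)$ for $x\ge10$, and in $(-3\pi/2,-\pi/2)$ for $x\le-10$. Its total increase is less than $3\pi$.

By the Riemann-Lebesgue lemma, $T^2K\to K(1)\neq0$ as $x\to\pm\infty$. The total increase is therefore a positive multiple of $2\pi$, and so it equals $2\pi$.

### C. The case of large $k$

Put $\zeta_j=z_j/k$, with mean $\bar\zeta$ and variance at most $\kappa^2/4$. Laplace inversion gives, up to a nonzero factor independent of $x$,
$$F(x)\propto\int\frac{e^{k\xi}\,d\xi}{(\xi-ix/k)\prod_j(\xi-i\zeta_j)},$$
along any vertical line with $\mathrm{Re}\,\xi>0$. We place this line through a saddle point.

The function $G(\xi)=k^{-1}\sum_j(\xi-i\zeta_j)^{-1}$ is the expectation of the resolvent of $i\,\mathrm{diag}(\zeta_j)$ in the uniform unit vector. Taking a Schur complement gives
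$$g(\xi)\equiv1/G(\xi)=\xi-i\bar\zeta+\Sigma(\xi),\qquad\Sigma(\xi)=\mathbf b^{T}(\xi-iZ)^{-1}\mathbf b ,$$
where $Z$ is real symmetric and $|\mathbf b|^2$ is the variance of the $\zeta_j$.

On $\mathrm{Re}\,\xi\ge1/2$ we have $|\Sigma|\le\kappa^2/2$ and $|\Sigma'|\le\kappa^2$. The map $\xi\mapsto1+i\bar\zeta-\Sigma(\xi)$ is thus a contraction of this half-plane. Its fixed point $\xi_0$ satisfies
$$g(\xi_0)=1,\qquad|g(\xi_0+i\eta)-1-i\eta|\le\kappa^2|\eta|\quad(\eta\in\mathbb R). \tag{S4}$$

Along $\xi=\xi_0+i\eta$ we obtain $F(x)\propto\Phi(v)$, where $v=(\xi_0-ix/k)^{-1}$ and
$$\Phi(v)=\int\frac{v\,h(\eta)}{1+i\eta v}d\eta,\qquad h(\eta)=e^{ik\eta}\prod_j\frac{\xi_0-i\zeta_j}{\xi_0+i\eta-i\zeta_j}.$$
As $x$ increases, $v$ runs once counterclockwise around a circle through 0 of radius at most 1. On the enclosed disc $D$ we have $\mathrm{Re}\,v^{-1}\ge1/2$ for $v\neq 0$, so $|1+i\eta v|^{-1}\le1+2|\eta|$. Consequently,
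$$\Phi'(0)=\int h\,d\eta,\qquad\sup_D|\Phi''|\le2\int|h|\,|\eta|(1+2|\eta|)^3d\eta . \tag{S5}$$

Since $(\ln h)'=ik(1-G)$, we have $(\ln|h|)'=-k\,\mathrm{Im}\,g/|g|^2$. Equation (S4) and $(1+2|\eta|)^2\le5(1+\eta^2)$ give
$$|h(\eta)|\le(1+\eta^2)^{-k(1-\kappa^2)/10}. \tag{S6}$$
Also $|G''|\le16$, so $\ln h=-k\beta\eta^2/2+O(k|\eta|^3)$ uniformly in the nodes. Here $\beta=g'(\xi_0)$ and $|\beta-1|\le\kappa^2$.

Substitute $\eta=s/\sqrt k$. The bound (S6) then decreases with $k$, so dominated convergence applies uniformly in the nodes. It yields
$$\sqrt k\,\Phi'(0)-\sqrt{2\pi/\beta}\to0,\qquad\sup_D|\Phi''|=O(1/k).$$

For $k\ge k_0(\kappa)$, we therefore have $\sup_D|\Phi''|<|\Phi'(0)|/3$. Since $D$ has diameter at most 2, it follows that $|\Phi'-\Phi'(0)|<2|\Phi'(0)|/3$ and $|\Phi''/\Phi'|<1$ on $D$. Along the circle, $\arg\Phi'$ changes more slowly than the tangent angle of the circle and has no net change. This establishes (S2) and completes the proof of the lemma.

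## IV. The closed form for the mean and variance

We bound the cosine from below by a polynomial, as in Refs. [2,17]. Let $\lambda_z$ have population $z$ at energy $\bar E/z$ and $1-z$ at energy 0. Its overlap is
$$Q_z(t)=\left[1-4z(1-z)\sin^2(\bar Et/2z)\right]^{1/2}.$$
It is admissible for $z\ge z_0\equiv\bar E^2/m_2$, and $z_0<1/2$ in the ML regime.

For $z<1/2$, let $y(z)\in(0,\pi)$ solve $y\cot(y/2)=(1-2z)/(1-z)$. The time $t(z)=zy(z)/\bar E$ increases continuously from $t(z_0)=t_1$ to $\pi/(2\bar E)$ as $z\to1/2$.

Take $0<t\le t(z)$ and put $y=\bar Et/z$. Write $1-z+ze^{iy}=re^{i\theta}$, so that $r=Q_z(t)$ and $0<\theta<y/2$. Let $q$ be the polynomial of degree at most 2 that matches $\cos(x-\theta)$ at $0$, and matches its value and slope at $y$. Its quadratic coefficient satisfies
$$ry^2q_2=(1-2z)(1-\cos y)-(1-z)y\sin y\le0, \tag{S7}$$
with equality exactly at $t=t(z)$. We claim that $f=\cos(x-\theta)-q$ is nonnegative for $x\ge0$.

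*On $[y,\theta+\pi]$.* By Rolle's theorem, $f''=-\cos(x-\theta)-2q_2$ vanishes at some $x_*\in(0,y)$. Since $|x_*-\theta|<y-\theta$, we have $f''>0$ on $[y,\theta+\pi]$. Hence $f\ge0$ there.

*Beyond $\theta+\pi$.* The polynomial $q$ is concave with $q'(y)<0$. Thus $q(x)\le q(\theta+\pi)\le-1$, and again $f\ge0$.

*On $[0,y]$.* Here $f'''=\sin(x-\theta)$ has one zero, so $f/[x(x-y)^2]$ has at most one. This quotient is positive at $y$ because $f''(y)>0$. It is positive at 0 because
$$f'(0)=2\sin(y/2-\theta)\left[(2/y)\sin(y/2)-\cos(y/2)\right]>0 .$$
It is therefore positive throughout, which proves the claim.

We conclude that
$$|A(t)|\ge\langle\cos(Ht-\theta)\rangle\ge\langle q(Ht)\rangle .$$
For $t\le t_1$, choose $z=z_0$. Then $\lambda_z$ has both prescribed moments, and the right side equals $Q_{z_0}(t)$. For $t_1\le t<\pi/(2\bar E)$, choose $z$ with $t(z)=t$. Then $q$ is linear, and the right side equals $Q_z(t)$ for every state of mean $\bar E$. This value is thus the ML bound $O_1$. Each $\lambda_z$ used is admissible, which proves Eq. (3). The final time follows by continuity.

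For $0<t<t_1$, Eq. (S7) says that $\partial_zQ_z>0$ at $z_0$, so $B_2>O_1$. With $s=2\sqrt{z_0(1-z_0)}<1$, concavity of the sine gives $(1-B_2^2)^{1/2}=s\sin(\Delta Et/s)<\sin\Delta Et$. Hence $B_2$ also exceeds the MT bound.

To compare with other orders, we use a simple principle. A GML bound becomes stronger when its moment is lowered. It therefore cannot exceed the overlap of any test state whose moment is no larger.

For $p\ge2$ or $p\le1$, Jensen's inequality with weight $x\,d\mu/\bar E$ gives $\langle H^p\rangle\ge\bar E(m_2/\bar E)^{p-1}$. The $p$th moment of $\lambda_z$ is $\bar E(\bar E/z)^{p-1}$. Thus $\lambda_{z_0}$ is a test state for all these $p$, and every $\lambda_z$ with $z\ge z_0$ is one for $p\ge2$. This proves the comparisons stated after Eq. (4).

## V. Convergence and comparison with the earlier bounds

Let $\omega$ be a monic polynomial of degree $j\le k$ that has real roots and is nonnegative on $I$. Interpolating $\cos(xt-\theta)$ at these roots leaves an error of at most $t^j\omega(x)/j!$ on $I$. The means of $\omega$ and of the interpolant are fixed by the moments. Since $\theta$ is arbitrary, we obtain the usual quadrature estimate
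$$0\le|A(t)|-B_k(t)\le2t^j\langle\omega(H)\rangle/j! . \tag{S8}$$

The choice $\omega=x^5$ gives the second inequality in Eq. (5). The squared monic Chebyshev polynomial on $[0,W]$, which is bounded by $4(W/4)^{2n}$, gives Eq. (7). For a coherent state, the squared Charlier polynomial has mean $n!(|\alpha|\nu)^{2n}$, which gives the first part of Eq. (8). The corresponding Jacobi matrix has diagonal entries $\nu(j+|\alpha|^2)$ and off-diagonal entries $\nu|\alpha|\sqrt j$. Hence $\Lambda_{2n-2}\le\Lambda_{2n-1}\le\nu(\sqrt n+|\alpha|)^2$, which gives the second part.

We now bound $U$ uniformly over its parameters. For a nonnegative, nonzero random variable $X$, define
$$\ln\varepsilon=\langle X^2\ln X\rangle/\langle X^2\rangle,\qquad z=\langle X^2\rangle/\varepsilon^2 .$$
Jensen's inequality with weight $X^2$ gives
$$\langle X^p\rangle\ge z\varepsilon^p\qquad(p>0). \tag{S9}$$
The limit $p\to0$ shows that $z\le1$. For $p\ne2$, the inequality is strict if $X$ takes at least two nonzero values.

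*GML and dual GML bounds.* Suppose that at least three energies are occupied, and take $X=H$. By Eq. (S9), the two-level state with population $z$ at energy $\varepsilon$ is a test state for all $p$ at once. Its variance is $V=m_2-(z\varepsilon)^2>\Delta E^2$. Every GML bound is thus at most $1-Vt^2/2+O(t^4)$, with a remainder independent of $p$. This is below the MT bound at short times. The choice $X=W-H$ treats the dual bounds.

*CZ bounds with $p\le1$.* These have the form [8]
$$|A|\ge\cos\theta-t^p\left[a_+\langle(H-E_r)_+^p\rangle+a_-\langle(E_r-H)_+^p\rangle\right],$$
where $a_\pm>0$ depend only on $p$ and $\theta$. There are $P\in(0,1/2]$ and $d>0$ such that, for every $E_r$, a probability of at least $P$ lies on one side of $E_r$ at distance at least $d$.

For $dt\le\pi$, place the population $Pdt/\pi$ at distance $\pi/t$ on that side and the rest at $E_r$. Its $p$th moment is $Pd^p(dt/\pi)^{1-p}\le Pd^p$, so it is a test state for all $p\le1$. These bounds are therefore at most its overlap, $1-2Pdt/\pi$.

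*CZ bounds with $1<p\le2$.* These read [8]
$$|A|\ge1-a_pt^p\langle|H-E_r|^p\rangle,\qquad a_p=\sup_{x>0}\frac{1-\cos x}{x^p}.$$
The best $E_r$ satisfies $|E_r-\bar E|\le\|H-E_r\|_p\le\|H-\bar E\|_p\le\Delta E$. By Eq. (S9) with $X=|H-E_r|$, each bound is at most
$$1-z(1-\cos\varepsilon t)\le1-\tfrac12\left[\Delta E^2+(E_r-\bar E)^2\right]t^2+\tfrac1{24}z\varepsilon^4t^4 .$$

Let $M_4=\langle(H-\bar E)^4\rangle$, and suppose that at least four energies are occupied. Then $|H-\bar E|$ takes at least two nonzero values, so $z\varepsilon^4<M_4$ at $E_r=\bar E$. By continuity, the gap is uniform near $\bar E$. On the rest of the compact range of $E_r$, the quadratic coefficient has a uniform gap and $z\varepsilon^4$ is bounded.

Finally, the MT bound is at most $1-\Delta E^2t^2/2+\Delta E^4t^4/24$, and $\Delta E^4<M_4$. Combining all cases, for some $\delta>0$ and small $t$,
$$U(t)\le1-\tfrac12\Delta E^2t^2+\tfrac1{24}(M_4-\delta)t^4 .$$
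The true overlap satisfies
$$|A(t)|\ge\langle\cos(H-\bar E)t\rangle\ge1-\tfrac12\Delta E^2t^2+\tfrac1{24}M_4t^4-O(t^5).$$
This proves the first inequality in Eq. (5).

## VI. The three-level example

Set $\nu=1$, so that $W=2$, $m_1=1/3$ and $m_2=5/9$. At $t=\pi$ we have $Wt=2\pi<\ell_2$.

The two-level canonical states have levels $1/3-d$ and $1/3+4/(9d)$, with $4/15\le d\le1/3$. Their upper population is at most $1/5$, so they never become orthogonal to their initial states. Their gap lies in $[5/3,2)$, so $1-|A(\pi)|^2\le1/4$.

For the three-level canonical states, Eq. (6) gives
$$P_0=\frac56-\frac1{18x},\qquad P_x=\frac1{9x(2-x)},\qquad P_W\le\frac5{36}.$$
If $x>1/6$, then $P_0>1/2$ and the amplitude never vanishes. If $x\le1/6$, then $|A(t)|\ge(1-P_W)\cos(\pi/12)-P_W>0$ for $t\le\pi$. Hence $t_2^\perp>\pi$, and Eq. (2) applies.

At $t=\pi$ the two edge levels have the same phase. Using $\sin(\pi x/2)\le x(2-x)\le1$, we find
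$$1-|A(\pi)|^2=4P_x(1-P_x)\sin^2\frac{\pi x}2\le\frac49\left[x(2-x)-\frac19\right]\le\frac{32}{81}.$$
Equality holds at $x=1$, which is the prepared state. Since $32/81>1/4$, this state is the fastest canonical state at $t=\pi$, and $B_2(\pi)=7/9$.
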